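\documentclass{scrartcl}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\Ri}[1]{\mathfrak{R}(#1)}
\newcommand{\Li}[1]{\mathfrak{L}(#1)}
\newcommand{\E}[1]{\mathfrak{E}(#1)}
\newcommand{\rev}[1]{{#1}^{\mathrm{rev}}}
\newcommand{\bg}{\mathbf{g}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On monoids that add no power to grammars, automata, and transducers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Context-free grammars, finite automata, and finite state transducers can be
equipped with a monoid that decides which computations are valid. Zetzsche
proved that a single algebraic condition describes the monoids that add no
power to these models, as well as those over which automata can be
determinized. We give a short proof of the full theorem. Its difficult part is
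that valence grammars over a finite group $H$ generate context-free languages.
We obtain this from the observation that every derivation can be rearranged
into $2|H|$ sweeps from left to right, which takes one application of the
pigeonhole principle.
\end{abstract}

\section{Introduction}

A uniform way to regulate a grammar or an automaton is to attach an element of
a monoid $M$, called a valence, to each production or edge. A computation
counts only if its valences multiply to the identity. Valence grammars go back
to P\u{a}un \cite{Pau80}, and suitable choices of $M$ turn valence automata
into pushdown automata or counter automata.

It is natural to ask which monoids leave the power of the underlying model
unchanged. Mitrana and Stiebe \cite{MS01} answered this for automata over
groups, and also showed that determinization fails if the group has an element
of infinite order. For automata over arbitrary monoids, see the work of Render
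and Kambites \cite{RK07,Ren10}. Grammars are harder, because their productions
can be applied in many orders and the product depends on the order. Even the
case of finite monoids was left open by Fernau and Stiebe \cite{FS02}.

These questions were settled by Zetzsche \cite{Zet11} (see also \cite{Zet16}).
His theorem says that each of the following properties holds precisely when
every finitely generated submonoid of $M$ has only finitely many right
invertible elements:
\begin{itemize}
\item Every valence grammar over $M$ has a context-free language.
\item Every valence automaton over $M$ has a regular language.
\item Every valence automaton over $M$ is equivalent to a deterministic one.
\item Every valence transducer over $M$ has a rational transduction.
\end{itemize}

The core of the proof in \cite{Zet11} concerns a finite group $H$. It reorders
a derivation so that each subtree of the derivation tree is entered at most
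$2(|H|^3+1)$ times. This requires a commutation lemma for $H$, a case analysis
showing that improving one subtree harms no other, and a minimality argument
on multisets. The simulating grammar then has to shuffle and merge sequences of
group elements. The necessity of the algebraic condition is derived from a
dichotomy based on infinite ascending chains and, for grammars, from Ogden's
lemma. Later work on valence grammars \cite{SDS17} uses the result on finite
groups as a black box, and we are not aware of a different proof of it.

This paper simplifies both directions. For the first, we show that the
lexicographically least derivation with a given tree and a given product
consists of at most $2|H|$ sweeps from left to right
(Lemma~\ref{lem:sweeps}). The sweeps are the same for all subtrees, so the
simulating grammar just multiplies in a direct power of $H$. For the second, we
observe that it suffices to find one finite set containing a right inverse of
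every right invertible element (Theorem~\ref{thm:criterion}). Such a set can be
read off from the states of a deterministic automaton, or from the ordinary
pumping lemma. That lemma and the subset construction are the only results we
use without proof.

\paragraph{Origin of the ideas}
From \cite{Zet11} we take the reduction to finite groups and the plan of
reordering derivations by a pigeonhole argument and storing partial products in
nonterminals. The test languages of Lemmas~\ref{lem:det} and
\ref{lem:converse} are also from there, up to a separator symbol, and the first
builds on an idea from \cite{MS01}. The computations in
Theorem~\ref{thm:criterion} have counterparts in \cite[Section~3]{Zet11}.
Playing a lexicographically least word against a rearrangement with the same
product is a classical device, used for instance by Restivo and Reutenauer
\cite{RR84}. Amarilli and Paperman \cite{AP18} study the complexity of a
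related problem, namely whether given words can be interleaved to yield a given
element of a finite group.

\section{Basic notions}

The identity of a monoid $M$ is written $1$, and submonoids are required to
contain it. If $ab=1$, then $b$ is a \emph{right inverse} of $a$. Following
\cite{Zet11}, we put
\begin{align*}
\Ri{M}&:=\{a\in M\mid ab=1\text{ for some }b\in M\},\\
\Li{M}&:=\{a\in M\mid ba=1\text{ for some }b\in M\},\\
\E{M}&:=\{a\in M\mid bac=1\text{ for some }b,c\in M\}.
\end{align*}
An element with a two-sided inverse is a \emph{unit}; the units form a group.
Alphabets are finite, $\lambda$ is the empty word, and $\rev{w}$ is the
reversal of $w$. A monoid $N$ is finitely generated if and only if there is a
surjective homomorphism $X^*\to N$ for some alphabet $X$.

A \emph{valence automaton over $M$} has finitely many states, among them an
initial state and some final states, and finitely many edges. Each edge reads a
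word and carries an element of $M$, its \emph{valence}. A word is accepted if
it is read along a path from the initial state to a final state whose valences,
multiplied in order, give $1$. The automaton is \emph{deterministic} if each
edge reads a single letter and no two edges leaving the same state read the
same letter. We say that valence automata over $M$ \emph{can be determinized}
if each of their languages is accepted by a deterministic valence automaton
over $M$. A \emph{valence transducer} is defined like a valence automaton,
except that edges read pairs of words; the set of accepted pairs is its
\emph{transduction}.

A \emph{valence grammar} $G=(V,T,M,P,S)$ over $M$ has disjoint alphabets $V$ of
nonterminals and $T$ of terminals, a start symbol $S\in V$, and a finite set $P$
of productions $(A\to w;h)$ with $A\in V$, $w\in(V\cup T)^*$, and valence
$h\in M$. A derivation step replaces any one occurrence of $A$ by $w$. The
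language $L(G)$ consists of the words in $T^*$ that have a derivation from $S$
whose valences, multiplied in the order of application, give $1$.

Over the trivial monoid, the three models define the \emph{regular languages},
the \emph{rational transductions}, and the \emph{context-free languages},
respectively.

\section{A finiteness criterion for monoids}

\begin{theorem}\label{thm:criterion}
For a monoid $N$, the following are equivalent:
\begin{enumerate}
\item[(a)] Some finite set $F\subseteq N$ contains a right inverse of every
element of $\Ri{N}$.
\item[(b)] $\Ri{N}$ is finite.
\item[(c)] $\Li{N}$ is finite.
\item[(d)] $\E{N}$ is finite.
\end{enumerate}
If they hold, then $\E{N}$ is the group of units of $N$.
\end{theorem}
\begin{proof}
Assume (a) and let $a\in\Ri{N}$. All powers of $a$ lie in $\Ri{N}$, so two of
them, $a^i$ and $a^j$ with $i<j$, share a right inverse $f\in F$. Then
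$a^{j-i}=a^{j-i}a^if=a^jf=1$, so $a$ is a unit. Hence $\Ri{N}$ is the group of
units. It is finite, since the inverses of its elements lie in $F$. If $bac=1$,
then $b\in\Ri{N}$ is a unit, so $ac=b^{-1}$ and $acb=1$. Thus
$\E{N}\subseteq\Ri{N}\subseteq\Li{N}\subseteq\E{N}$, which proves (b), (c), (d),
and the last claim.

Clearly, (d) implies (b), and (b) implies (a). Finally, (c)$\Rightarrow$(d) is
the implication (b)$\Rightarrow$(d) for the monoid obtained from $N$ by
reversing the multiplication.
\end{proof}

We say that a monoid $M$ \emph{satisfies $(*)$} if $\Ri{N}$ is finite for each
finitely generated submonoid $N$ of $M$.

\begin{lemma}\label{lem:group}
If $M$ satisfies $(*)$, then every valence automaton, transducer, or grammar
over $M$ is equivalent to one over a finite group.
\end{lemma}
\begin{proof}
Let $N$ be the submonoid generated by the finitely many valences that occur.
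Each valence used in a computation with product $1$ lies in $\E{N}$, so all
edges or productions with other valences can be deleted. By
Theorem~\ref{thm:criterion}, $\E{N}$ is a finite group.
\end{proof}

\section{Capabilities of automata and transducers}

This section relates $(*)$ to the three properties of automata and transducers
listed in the introduction.

\begin{lemma}\label{lem:automata}
Each of the following statements implies the next:
\begin{enumerate}
\item[(i)] $M$ satisfies $(*)$.
\item[(ii)] Every valence transducer over $M$ has a rational transduction.
\item[(iii)] Every valence automaton over $M$ has a regular language.
\item[(iv)] Valence automata over $M$ can be determinized.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i). By Lemma~\ref{lem:group}, it suffices to consider a transducer over
a finite group $H$. Replace each edge from $p$ to $q$ with valence $h$ by edges
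from $(p,g)$ to $(q,gh)$, for $g\in H$, that read the same pair and have
valence $1$. Declare $(q,1)$ initial or final whenever $q$ is. The transduction
is unchanged, which proves (ii).

Assume (ii). An automaton for a language $L$ can be viewed as a transducer for
$L\times\{\lambda\}$. Take an equivalent transducer over the trivial monoid and
drop the second components. This shows that $L$ is regular, proving (iii).

For (iii)$\Rightarrow$(iv), apply the subset construction and give all edges
valence $1$.
\end{proof}

\begin{lemma}\label{lem:det}
If valence automata over $M$ can be determinized, then $M$ satisfies $(*)$.
\end{lemma}
\begin{proof}
Let $N$ be a finitely generated submonoid of $M$, let $\varphi\colon X^*\to N$
be a surjective homomorphism, and let $\#\notin X$. A valence automaton accepts
\[ K:=X^*\cup\{u\#v\mid u,v\in X^*,\ \varphi(uv)=1\} \]
by first guessing which of the two sets its input belongs to. In the first case
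it uses only the valence $1$; in the second it reads each $x\in X$ with valence
$\varphi(x)$ and $\#$ with valence $1$.

Consider a deterministic valence automaton for $K$. Every $u\in X^*$ is
accepted, so the unique path reading $u$ from the initial state has product
$1$. Hence, whether $u\#v$ is accepted depends only on $v$ and on the state
reached by $u$. Since $\varphi$ is onto, that state determines the set of right
inverses of $\varphi(u)$ in $N$. So there are only finitely many such sets.
Picking an element from each nonempty one yields a set $F$ as in
Theorem~\ref{thm:criterion}(a), and $\Ri{N}$ is finite.
\end{proof}

\section{Capabilities of grammars}

We now show that $M$ satisfies $(*)$ if and only if all valence grammars over
$M$ have context-free languages. The main step is to rearrange derivations into
a bounded number of sweeps. This step concerns only trees labeled by group
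elements.

A \emph{valence tree} over a group $H$ is a finite ordered rooted tree in which
each node $t$ carries a valence $\nu(t)\in H$. We identify the nodes with the
numbers $1,2,\ldots$ in \emph{preorder}: first the root, then its subtrees from
left to right, each in preorder. In particular, a parent is smaller than its
children. For a word $w=t_1\cdots t_\ell$ of nodes, let
$\nu(w):=\nu(t_1)\cdots\nu(t_\ell)$. An \emph{evaluation} is a word $w$ that
lists every node once, with each parent before its children; its \emph{value}
is $\nu(w)$. A \emph{sweep} is a possibly empty word of nodes in increasing
order.

\begin{lemma}\label{lem:sweeps}
Let $H$ be a group of finite order $n$. For every evaluation of a valence tree
over $H$, there is an evaluation with the same value that is a concatenation of
$2n$ sweeps.
\end{lemma}
\begin{proof}
Let $w$ be the lexicographically least evaluation with the given value. A
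\emph{descent} of $w$ is a pair of adjacent letters $ab$ with $a>b$. Cutting
$w$ in the middle of each descent splits it into sweeps, so it suffices to show
that $w$ has fewer than $2n$ descents.

Suppose otherwise. Taking every second descent, we find $n$ descents that do
not overlap. Write $w=u_1\cdots u_n$ so that each $u_i$ contains one of them,
and obtain $u'_i$ from $u_i$ by swapping the two letters of that descent. Among
the $n+1$ group elements
\[ \nu(u'_1\cdots u'_i\,u_{i+1}\cdots u_n),\qquad 0\le i\le n, \]
two are equal, say those with indices $i<j$. Cancelling the common prefix and
suffix gives $\nu(u_{i+1}\cdots u_j)=\nu(u'_{i+1}\cdots u'_j)$. Therefore,
\[ w':=u_1\cdots u_i\;u'_{i+1}\cdots u'_j\;u_{j+1}\cdots u_n \]
satisfies $\nu(w')=\nu(w)$. Each swap moves a node in front of a larger node,
which cannot be its parent. So $w'$ is an evaluation. It is lexicographically
smaller than $w$, a contradiction.
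\end{proof}

Let $G=(V,T,H,P,S)$ be a valence grammar over a group $H$. We write its
productions as
\begin{equation}\label{eq:production}
(A\to x_0B_1x_1\cdots B_rx_r;\,h),\qquad r\ge0,\quad B_j\in V,\quad x_j\in T^*.
\end{equation}
A \emph{derivation tree for $A$} consists of a root labeled by a production
\eqref{eq:production} and $r$ subtrees, which are derivation trees for
$B_1,\ldots,B_r$. Its \emph{yield} is $x_0y_1x_1\cdots y_rx_r$, where $y_j$ is
the yield of the $j$-th subtree. Giving each node the valence of its production
makes it a valence tree.

The steps of a derivation of a terminal word form a derivation tree: the
children of a step are the steps that rewrite the nonterminals it creates. The
order of the steps is an evaluation of this tree. Conversely, applying the
productions of a derivation tree in the order of any evaluation derives its
yield. Thus $L(G)$ is the set of yields of those derivation trees for $S$ that
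have an evaluation of value $1$.

\begin{lemma}\label{lem:grammar}
If $M$ satisfies $(*)$, then every valence grammar over $M$ has a context-free
language.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:group}, we may consider a grammar $G=(V,T,H,P,S)$ over a
finite group $H$. Put $k:=2|H|$. A \emph{schedule} of a derivation tree assigns
to each node a number in $\{1,\ldots,k\}$ that is at least the number assigned
to its parent. If $w_i$ is the sweep formed by the nodes assigned $i$, the
\emph{weight} of the schedule is $(\nu(w_1),\ldots,\nu(w_k))\in H^k$.

The word $w_1\cdots w_k$ is an evaluation: a parent lies either in an earlier
sweep than its child or in the same sweep, where it comes first. Conversely, an
evaluation made of $k$ sweeps arises from the schedule that assigns to each
node the index of its sweep. So, by Lemma~\ref{lem:sweeps},
\begin{equation}\label{eq:language}
\parbox{0.82\textwidth}{$L(G)$ is the set of yields of derivation trees for $S$
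having a schedule whose weight $(g_1,\ldots,g_k)$ satisfies $g_1\cdots g_k=1$.}
\end{equation}

Weights can be computed recursively in the direct power $H^k$. Let $h^{(i)}$ be
the tuple with $h$ in position $i$ and $1$ elsewhere. Suppose the root has
valence $h$ and is assigned $i$, and the schedules induced on its subtrees have
weights $\bg_1,\ldots,\bg_r$. Every sweep meets the root first, if at all, and
then the subtrees from left to right. Hence the weight of the whole schedule is
$h^{(i)}\bg_1\cdots\bg_r$.

Define a context-free grammar $G'$ whose nonterminals are a start symbol $S'$
and the triples in $V\times\{1,\ldots,k\}\times H^k$. For each production
\eqref{eq:production} of $G$, all $i,i_1,\ldots,i_r\in\{1,\ldots,k\}$ with
$i\le i_j$ for each $j$, and all $\bg_1,\ldots,\bg_r\in H^k$, it has the
production
\[ (A,\,i,\,h^{(i)}\bg_1\cdots\bg_r)\;\to\;
   x_0\,(B_1,i_1,\bg_1)\,x_1\cdots(B_r,i_r,\bg_r)\,x_r. \]
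It also has the productions $S'\to(S,i,(g_1,\ldots,g_k))$ for all $i$ and all
tuples with $g_1\cdots g_k=1$.

A scheduled derivation tree is given by a production \eqref{eq:production}, a
number $i$ for the root, and scheduled derivation trees for $B_1,\ldots,B_r$
whose roots are assigned numbers $i_j\ge i$. The productions for triples
express exactly this decomposition and the formula for the weight. By induction
on the height of trees, $(A,i,\bg)$ therefore derives $y\in T^*$ if and only if
$y$ is the yield of a derivation tree for $A$ with a schedule of weight $\bg$
that assigns $i$ to the root. Now \eqref{eq:language} gives $L(G')=L(G)$.
\end{proof}

For the converse, we need the pumping lemma of Bar-Hillel, Perles, and Shamir
\cite{BPS61}.

\begin{lemma}[Pumping lemma]\label{lem:pumping}
Every context-free language $K$ has a constant $m$ such that each $z\in K$ with
$|z|\ge m$ can be written as $z=z_1z_2z_3z_4z_5$, where $z_2z_4\ne\lambda$,
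$|z_2z_3z_4|\le m$, and $z_1z_2^iz_3z_4^iz_5\in K$ for all $i\ge0$.
\end{lemma}

\begin{lemma}\label{lem:converse}
If every valence grammar over $M$ has a context-free language, then $M$
satisfies $(*)$.
\end{lemma}
\begin{proof}
Let $N$, $\varphi\colon X^*\to N$, and $\#$ be as in the proof of
Lemma~\ref{lem:det}. The productions
\[ (S\to xSx;\varphi(x)),\quad (S\to\#B\#;1),\quad
   (B\to xB;\varphi(x)),\quad (B\to\lambda;1), \]
for $x\in X$, generate
\[ K:=\{u\#v\#\rev{u}\mid u,v\in X^*,\ \varphi(uv)=1\}. \]
So $K$ is context-free. Let $m$ be its constant from Lemma~\ref{lem:pumping}.
Given $u\in X^*$ with $\varphi(u)\in\Ri{N}$, choose a shortest $v\in X^*$ with
$\varphi(uv)=1$. We claim that $|v|<m$.

Otherwise, apply Lemma~\ref{lem:pumping} to $u\#v\#\rev{u}$ and delete $z_2$ and
$z_4$. The result is a shorter word $u'\#v'\#\rev{(u')}$ of $K$, so neither
$\#$ was deleted. Since $|z_2z_3z_4|\le m\le|v|$, the deletion leaves the
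prefix $u$ or the suffix $\rev{u}$ untouched, and in both cases $u'=u$. Hence
$|v'|<|v|$ and $\varphi(uv')=1$, contrary to the choice of $v$.

Thus the finite set $\{\varphi(v)\mid v\in X^*,\ |v|<m\}$ satisfies
Theorem~\ref{thm:criterion}(a), and $\Ri{N}$ is finite.
\end{proof}

\begin{theorem}[Zetzsche \cite{Zet11}]\label{thm:main}
For every monoid $M$, the following are equivalent:
\begin{enumerate}
\item Every valence grammar over $M$ has a context-free language.
\item Every valence automaton over $M$ has a regular language.
\item Every valence automaton over $M$ is equivalent to a deterministic valence
automaton over $M$.
\item Every valence transducer over $M$ has a rational transduction.
\item Each finitely generated submonoid $N$ of $M$ has finite $\Ri{N}$.
\item Each finitely generated submonoid $N$ of $M$ has finite $\Li{N}$.
\item Each finitely generated submonoid $N$ of $M$ has finite $\E{N}$.
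\end{enumerate}
\end{theorem}
\begin{proof}
Condition 5 is $(*)$, and Theorem~\ref{thm:criterion} gives
$5\Leftrightarrow6\Leftrightarrow7$. Lemmas~\ref{lem:automata} and
\ref{lem:det} give the cycle
$5\Rightarrow4\Rightarrow2\Rightarrow3\Rightarrow5$.
Lemmas~\ref{lem:grammar} and \ref{lem:converse} give $5\Leftrightarrow1$.
\end{proof}

\end{document}
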